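\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Flow and surface tension in percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Supercritical bond percolation on $\Z^d$ has two natural surface energies. The flow constant $\nu(p)$ is the density of edge-disjoint open crossings of a thick slab, and the surface tension $\sigma(p)$ is the exponential cost, per unit area, of having no crossing. In the plane they are known to have the same critical exponent. We prove that their upper and lower critical exponents agree in every dimension. The missing inequality, $\nu(p)\le 2\sigma(p)$, comes from a bound that holds for any two vertex sets in any graph with independent edges:
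$$
\PP(A\text{ is not connected to }B)\le \exp\big(-\tfrac12\,\E N\big),
$$
where $N$ is the maximal number of edge-disjoint open paths from $A$ to $B$. The constant $\frac12$ is within a factor of two of the best possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Maximal flows through a lattice with random capacities were studied in the 1980s by Grimmett and Kesten \cite{GK}, by Chayes and Chayes \cite{CC} and by Kesten \cite{K}. In Bernoulli bond percolation the maximal flow between two sets is the largest number of edge-disjoint open paths joining them. By Menger's theorem, it is also the least number of edges that have to be closed in order to separate the sets. A second way to measure the strength of the connection is to ask how unlikely it is that the sets are separated already. The first quantity describes a typical configuration and the second an exponentially rare one. Comparing them is delicate near the critical probability $p_c$, where open paths are long and separating surfaces are rough.

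Fix $d\ge2$ and consider bond percolation with parameter $p$ on the box $\{1,\dots,n\}^{d-1}\times\{0,\dots,h\}$. Let $N_{n,h}$ be the maximal number of edge-disjoint open paths from its bottom face to its top face. The \emph{flow constant} and the \emph{surface tension} are
\begin{equation}\label{nusigma}
\nu(p)=\lim_{h\to\infty}\lim_{n\to\infty}\frac{\E_pN_{n,h}}{n^{d-1}},
\qquad
\sigma(p)=\lim_{h\to\infty}\lim_{n\to\infty}\frac{-\log\PP_p(N_{n,h}=0)}{n^{d-1}} .
\end{equation}
The limits exist, see Section \ref{sec-lattice}. Both functions vanish below $p_c$ and are positive above it \cite{ACCFR,CC,GM}. The surface tension is the quantity that governs the shape and the probability of large finite clusters \cite{Cerf}.

In the scaling picture, a block whose side is the correlation length carries a bounded number of disjoint crossings and can be cut at a bounded cost. This predicts that $\nu$ and $\sigma$ vanish at $p_c$ with the same exponent. For $d=2$ this was proved in 1986 by Chayes, Chayes and Durrett \cite{CCD}. To our knowledge the question has remained open for $d\ge3$, where the available inequalities leave a gap of a full power of $p-p_c$ (see Section \ref{sec-sprinkling}). Our first theorem closes the gap.

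\begin{theorem}\label{mainthm}
Consider bond percolation on $\Z^d$ with $d\ge2$. For all $0\le p<p'\le1$,
\begin{equation}\label{sandwich}
\tfrac12\,\nu(p)\;\le\;\sigma(p)\;\le\;\nu(p')\log\frac{p'}{p'-p}.
\end{equation}
Consequently,
$$
\limsup_{\eps\downarrow0}\frac{\log\nu(p_c+\eps)}{\log\eps}
=\limsup_{\eps\downarrow0}\frac{\log\sigma(p_c+\eps)}{\log\eps},
$$
and the same holds with $\liminf$ in place of $\limsup$. In particular, if one of $\nu$ and $\sigma$ has a critical exponent, then so does the other, and the two exponents are equal.
\end{theorem}

The second inequality in \eqref{sandwich} is classical. The new part is the first one, which compares the two quantities at the same $p$ and with an absolute constant. To prove it we start from a configuration conditioned to have no crossing, and sprinkle it with extra edges, at a rate that varies from edge to edge, until it has exactly the unconditioned law. The number of sprinkled edges can be far larger than the flow. We show that a small part of them already forms a cutset. The argument makes no scaling hypothesis and does not use the geometry of the lattice. Its general form is stated in Section \ref{sec-general}.

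We first describe what was known. For two disjoint vertex sets $A,B$ in a finite graph, we write $N$ for the maximal number of edge-disjoint open paths from $A$ to $B$, and
\begin{equation}\label{lambdadef}
\lambda=-\log\PP(N=0)
\end{equation}
for the \emph{cost of disconnection}.

\subsection{The planar case}
When $d=2$, cutsets are paths in the dual lattice. Thus $\nu(p)$ is the time constant of first passage percolation with passage times in $\{0,1\}$, and $\sigma(p)$ is the inverse correlation length of the subcritical dual model. The result of \cite{CCD} is phrased in these terms. For $d\ge3$ cutsets are surfaces and this reduction is lost. Much is known about the flow at a fixed $p>p_c$, including lower large deviation estimates of surface order \cite{RT}. These estimates do not come with rates that are uniform as $p\downarrow p_c$.

\subsection{Disjoint paths on general graphs}\label{sec-disjoint}
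The van den Berg--Kesten inequality \cite{BK} gives $\PP(N\ge k)\le(1-\e^{-\lambda})^k$, and hence
\begin{equation}\label{bkbound}
\E N\le \e^{\lambda}-1 .
\end{equation}
This is accurate for small $\lambda$, but gives nothing in \eqref{nusigma}. The inequalities of Janson \cite{J} and Talagrand \cite{T} yield exponential bounds on $\PP(N=0)$, but they involve the overlaps or the lengths of the paths. For supercritical percolation on transitive graphs there are strong bounds on disconnection from infinity, due to Hermon and Hutchcroft \cite{HH} in the nonamenable case and to Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST} in general. Their constants depend on $p$ and on the graph.

If $A$ and $B$ are single vertices joined by many parallel edges of small probability, then $N$ is nearly Poisson and $\E N/\lambda$ is close to $1$. Gladkov \cite[Conjecture 10.2]{G} conjectured that this example is extremal. He defines $\lambda_k$ by $\PP(N\ge k)=\PP(\mathrm{Poisson}(\lambda_k)\ge k)$, and conjectures that $\lambda_k$ decreases in $k$. Since $\lambda_1=\lambda$, this would imply $\E N\le\lambda$.

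\subsection{Sprinkling}\label{sec-sprinkling}
Suppose that all edges have the same parameter $p$, and write $\lambda=\lambda(p)$. The two standard comparisons of $\lambda$ with $\E N$ both involve changing $p$. The sprinkling argument of Aizenman, Chayes, Chayes, Fr\"ohlich and Russo \cite{ACCFR}, recalled in Lemma \ref{lem-thin}, gives
\begin{equation}\label{accfr}
\lambda(p)\le \E_{p'}N\cdot\log\frac{p'}{p'-p},\qquad p<p'.
\end{equation}
In the other direction, $N$ is the Hamming distance from the configuration to the event $\{N=0\}$. The inequality of Grimmett and Piza \cite{GP} (see \cite[Section 2.5]{Gr}, and \cite[Section 7.1]{CMT} for a use in this setting) therefore gives
\begin{equation}\label{steep}
\E_pN\le p(1-p)\,\lambda'(p).
\end{equation}
Integrating \eqref{steep} and passing to the limit in \eqref{nusigma} yields
$$
\sigma(p_c+2\eps)\ge4\eps\,\nu(p_c+\eps).
$$
So if $\nu$ and $\sigma$ have exponents $f$ and $s$, these arguments show only that $s-1\le f\le s$. Bounds on the flow exponent in terms of percolation exponents, under scaling assumptions, go back to \cite{CC}.

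The loss in \eqref{steep} is real. For connections from the root of the binary tree to infinity at $p=\frac12+\eps$, we have $\lambda=2\log(p/(1-p))$. Both $\lambda$ and $\E N$ are of order $\eps$, while the right-hand side of \eqref{steep} equals $2$.

\subsection{Adapted sprinkling}\label{sec-adapted}
Inequality \eqref{steep} has the following meaning. A configuration conditioned on $\{N=0\}$ can be turned into an unconditioned one by opening some edges, and the mean number of these edges is $p(1-p)\lambda'(p)$. Every open path from $A$ to $B$ must use one of them.

We open the edges in the course of an exploration of the conditioned cluster of $A$. Suppose that the $t$-th explored edge has parameter $p_t$, and let $a_t$ be the conditional probability that its far endpoint is connected to $B$. The edge then has to be sprinkled with probability $p_ta_t$. However, it can be the \emph{last} sprinkled edge on a path to $B$ only if its far endpoint is connected to $B$, and this gives a second factor $a_t$. When the $p_t$ are small, our argument thus replaces
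$$
\E N\le\E\sum_tp_ta_t
\qquad\text{by}\qquad
\E N\le(1+o(1))\,\E\sum_tp_ta_t^2 .
$$
The sum of squares is controlled by the relative entropy of the conditioned measure, which is exactly $\lambda$.

Coupling two measures one coordinate at a time, and paying for the discrepancies with relative entropy, is Marton's method \cite{M}. Vanneuville \cite{V} used explorations to compare conditioned and unconditioned percolation, and Dewan and Muirhead \cite{DM} computed relative entropy along explorations. What we add is the choice of the cutset, which produces the second factor $a_t$. Some such use of paths is necessary. For example, the event that at most half of $n$ fair bits equal $1$ has probability at least $\frac12$, yet the mean Hamming distance to it is of order $\sqrt n$.

\subsection{The general theorem}\label{sec-general}
A \emph{network} is a finite graph $(V,E)$ with two disjoint nonempty sets $A,B\subset V$ and a number $p_e\in[0,1]$ for each edge $e$. Parallel edges are allowed, and each edge may be either directed or undirected. Under $\PP$ the edges are open independently, the edge $e$ with probability $p_e$. Paths must respect the directions of directed edges. We define $N$ and $\lambda$ as above.

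\begin{theorem}\label{generalthm}
In every network with $\lambda<\infty$ the following hold.
\begin{enumerate}
\item[(a)] $\E N\le2\lambda$. Equivalently, $\PP(N=0)\le\exp(-\frac12\E N)$.
\item[(b)] For every $x>0$,
$$
\PP(N\ge2\lambda+x)\le\exp\Big(-\frac{x^2}{340(\lambda+x)}\Big).
$$
\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1.} By the example of parallel edges, the constant $2$ in (a) cannot be replaced by a number smaller than $1$. We do not determine the optimal constant, and we do not prove Gladkov's conjecture. Part (a) establishes its consequence for the mean up to a factor of two.

\medskip
\noindent{\bf Remark 2.} Since directed edges are allowed, the theorem covers oriented percolation. It also covers vertex-disjoint paths in site percolation, by the usual replacement of each vertex with a directed edge.

\medskip
\noindent{\bf Remark 3.} Both (a) and \eqref{accfr} hold in each finite graph. Hence \eqref{sandwich} does not depend on the conventions in \eqref{nusigma}. It holds for any shape and orientation of the boxes and any choice of $A$ and $B$ for which the limits exist, provided that the same choice is made for $\nu$ and for $\sigma$.

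\medskip
Theorem \ref{generalthm} extends to general capacities and to infinite graphs.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Let the edges of a finite graph carry independent capacities $\kappa_e\ge0$ with $\E\kappa_e\le\mu\,\PP(\kappa_e>0)$ for some $\mu\in(0,\infty)$. Then the maximal flow $\Phi$ from $A$ to $B$ satisfies
$$
\PP(\Phi=0)\le\exp\big(-\E\Phi/(2\mu)\big).
$$
\item[(b)] Consider independent bond percolation on an infinite, connected, locally finite graph. Let $A$ be a finite nonempty set of vertices, and let $N_\infty$ be the maximal number of edge-disjoint infinite open paths starting in $A$. Then
$$
\PP(N_\infty=0)\le\exp\big(-\tfrac12\E N_\infty\big).
$$
\end{enumerate}
\end{corollary}

\subsection{Organization}
Section \ref{sec-overview} defines the exploration and the sprinkling, and states the three propositions on which Theorem \ref{generalthm} rests. Section \ref{sec-prelim} collects elementary lemmas. The coupling is verified in Section \ref{sec-coupling}, and the size of the cutset is estimated in Section \ref{sec-size}. The results of this introduction are deduced in Section \ref{sec-main}, and Section \ref{sec-open} lists some open problems.

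\section{Overview of the proof}\label{sec-overview}

\subsection{Notation}
In this section and in Sections \ref{sec-coupling} and \ref{sec-size} we fix a network with $m$ edges and assume that $0<p_e<1$ for all $e$. An edge \emph{leads from $u$ to $v$} if it is directed from $u$ to $v$, or if it is undirected with endpoints $u$ and $v$. It \emph{leaves} a set $S\subset V$ if it leads from a vertex of $S$ to a vertex of $V\setminus S$. We put
$$
\D=\{N=0\}\subset\{0,1\}^E,\qquad \QQ=\PP(\,\cdot\mid\D),
$$
and let $\eta$ be a configuration with law $\QQ$. Let $K=K(\eta)$ be the set of vertices from which there is an $\eta$-open path to $B$, so that $B\subset K$ and $A\cap K=\emptyset$. We also write $\QQ$ for the joint law of $\eta$ and the auxiliary variables introduced below, and $\E_\QQ$ for the corresponding expectation.

\subsection{The conditioned exploration}
Fix an ordering of $E$ and put $S_0=A$. We examine the edges of $\eta$ in $m$ steps. Step $t$ is of one of two kinds.
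\begin{itemize}
\item If some unexamined edge leaves $S_{t-1}$, the step is \emph{active}. We let $e_t$ be the first such edge, with endpoints $u_t\in S_{t-1}$ and $v_t\notin S_{t-1}$. We put $S_t=S_{t-1}\cup\{v_t\}$ if $\eta(e_t)=1$, and $S_t=S_{t-1}$ otherwise.
\item Otherwise the step is \emph{passive}. We let $e_t$ be the first unexamined edge and put $S_t=S_{t-1}$.
\end{itemize}
Write $S=S_m$. All active steps come before all passive steps, and the construction has the following properties.
\begin{enumerate}
\item[(E1)] Every vertex of $S_t$ is reached from $A$ by an $\eta$-open path made of edges among $e_1,\dots,e_t$. In particular $S\cap B=\emptyset$.
\item[(E2)] Every edge that leaves $S$ equals $e_t$ for some active step $t$. It is closed in $\eta$, and $v_t$ is its endpoint outside $S$.
\item[(E3)] Every edge with both endpoints outside $S$ is examined at a passive step.
\end{enumerate}

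Put $\xi_t=\eta(e_t)$ and $p_t=p_{e_t}$. We use two filtrations,
$$
\F_t=\sigma(\xi_1,\dots,\xi_t),\qquad \G_t=\sigma(K,\xi_1,\dots,\xi_t).
$$
The edge $e_t$ and the kind of step $t$ are $\F_{t-1}$-measurable. Let
$$
\chi_t={\bf 1}_{\{\text{step $t$ is active and }v_t\in K\}},\qquad
a_t=\E_\QQ[\chi_t\mid\F_{t-1}],\qquad
q_t=\E_\QQ[\xi_t\mid\F_{t-1}].
$$
Note that $\chi_t$ is $\G_{t-1}$-measurable, and that $a_t=0$ at passive steps.

\begin{lemma}[Effect of the conditioning]\label{lem-step}
If step $t$ is active, then $\E_\QQ[\xi_t\mid\G_{t-1}]=p_t(1-\chi_t)$. At every step, $q_t=p_t(1-a_t)$.
\end{lemma}

In particular $q_t\le p_t<1$, and we may define the $\F_{t-1}$-measurable variables
\begin{equation}\label{rw}
r_t=\frac{p_t-q_t}{1-q_t}=\frac{p_ta_t}{1-q_t},\qquad
w_t=r_ta_t=\frac{(p_t-q_t)^2}{p_t(1-q_t)} .
\end{equation}
Two sums appear throughout the proof:
\begin{equation}\label{YW}
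Y=\sum_{t=1}^m r_t\chi_t,\qquad W=\sum_{t=1}^m w_t .
\end{equation}

\subsection{The sprinkled cutset}
Let $U_1,\dots,U_m$ be uniform on $(0,1)$, independent of each other and of $\eta$. Define a configuration $\omega\ge\eta$ and a set of edges $\Pi$ by
$$
\omega(e_t)={\bf 1}_{\{\xi_t=1\text{ or }U_t\le r_t\}},\qquad
\Pi=\{e_t\colon \chi_t=1\text{ and }U_t\le r_t\}.
$$
Given $\eta$, the size of $\Pi$ is a sum of independent Bernoulli variables whose means add up to $Y$. Hence, for $\theta\ge0$,
\begin{equation}\label{givenEta}
\E_\QQ\big[|\Pi|\,\big|\,\eta\big]=Y,\qquad
\E_\QQ\big[(1+\theta)^{|\Pi|}\,\big|\,\eta\big]\le\e^{\theta Y}.
\end{equation}

\begin{proposition}[Sprinkling restores the product measure]\label{prop-coupling}
The configuration $\omega$ has law $\PP$, and every $\omega$-open path from $A$ to $B$ contains an edge of $\Pi$. In particular $N(\omega)\le|\Pi|$.
\end{proposition}

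\subsection{The size of the cutset}
It remains to bound $Y$ in terms of $\lambda$. We do this through $W$, which measures how far $\QQ$ is from $\PP$ along the exploration.

\begin{proposition}[The total discrepancy]\label{prop-W}
For every $\gamma\in(0,1)$,
$$
\E_\QQ\exp\big(\tfrac12\gamma(1-\gamma)W\big)\le\e^{\gamma\lambda}.
$$
Moreover, $\E_\QQ W\le2\lambda$.
\end{proposition}

\begin{proposition}[$Y$ is close to $W$]\label{prop-Y}
We have $\E_\QQ Y=\E_\QQ W$. Moreover, for $0\le\theta\le\frac13$,
$$
\E_\QQ\,\e^{\theta Y}\le\Big(\E_\QQ\,\e^{(3\theta+18\theta^2)W}\Big)^{1/3}.
$$
\end{proposition}

Part (a) of Theorem \ref{generalthm} needs only the statements about means. The exponential bound in Proposition \ref{prop-Y} requires an extra argument, because the indicators $\chi_t$ can be strongly correlated and are not adapted to $(\F_t)$. We write $Y-W$ as the sum of two martingales, one for each of our filtrations.

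\section{Preliminaries}\label{sec-prelim}

The four lemmas in this section are standard. We include their short proofs.

\begin{lemma}[Sampling in an adaptive order]\label{lem-adaptive}
Let $\omega\in\{0,1\}^E$ be random, let $e_1,\dots,e_m$ be a random enumeration of $E$, and let $(\HH_t)$ be a filtration. Suppose that $e_t$ is $\HH_{t-1}$-measurable, that $\omega(e_t)$ is $\HH_t$-measurable, and that $\E[\omega(e_t)\mid\HH_{t-1}]=p_{e_t}$, where all $p_e\in(0,1)$. Then $\omega$ has law $\PP$.
\end{lemma}

\begin{proof}
Fix $z\in\{0,1\}^E$. Put $\pi_e=p_e$ if $z(e)=1$ and $\pi_e=1-p_e$ otherwise. The products $\prod_{s\le t}\pi_{e_s}^{-1}{\bf 1}_{\{\omega(e_s)=z(e_s)\}}$ form a martingale of mean $1$. Its value at time $m$ is ${\bf 1}_{\{\omega=z\}}/\prod_e\pi_e$.
\end{proof}

The next lemma is a case of an inequality of Cartwright and Field \cite{CF}.

\begin{lemma}[Refined AM--GM inequality]\label{lem-amgm}
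If $0\le x\le y$, $y>0$ and $\alpha\in(0,1)$, then
$$
x^\alpha y^{1-\alpha}\le\alpha x+(1-\alpha)y-\alpha(1-\alpha)\frac{(y-x)^2}{2y}.
$$
\end{lemma}

\begin{proof}
On $(0,y]$ the function $z\mapsto z^\alpha y^{1-\alpha}$ has second derivative at most $-\alpha(1-\alpha)/y$. Taylor's formula at $z=y$ gives the claim for $x>0$, and continuity gives it for $x=0$.
\end{proof}

\begin{lemma}[Exponential martingale bound]\label{lem-mart}
Let $X_1,\dots,X_m$ be martingale differences for a filtration $(\HH_t)$. Suppose that $|X_t|\le1$ and $\E[X_t^2\mid\HH_{t-1}]\le b_t$, where $b_t$ is $\HH_{t-1}$-measurable. Then, for $0\le s\le1$,
$$
\E\exp\Big(s\sum_tX_t-s^2\sum_tb_t\Big)\le1 .
$$
\end{lemma}

\begin{proof}
Since $\e^z\le1+z+z^2$ for $|z|\le1$, we have $\E[\e^{sX_t}\mid\HH_{t-1}]\le1+s^2b_t\le\e^{s^2b_t}$. Apply this for $t=m,m-1,\dots,1$.
\end{proof}

\begin{lemma}[Uniform sprinkling \cite{ACCFR}]\label{lem-thin}
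Inequality \eqref{accfr} holds on every finite graph, for all $0\le p<p'\le1$.
\end{lemma}

\begin{proof}
Sample percolation with parameter $p'$, and close each open edge independently with probability $s=(p'-p)/p'$. The result is percolation with parameter $p$. By Menger's theorem, the first configuration contains $N$ open edges whose closure separates $A$ from $B$. Hence $\PP_p(N=0)\ge\E_{p'}s^N\ge s^{\E_{p'}N}$, by Jensen's inequality.
\end{proof}

\section{The coupling}\label{sec-coupling}

\subsection{Proof of Lemma \ref{lem-step}}
Fix values of $\xi_1,\dots,\xi_{t-1}$ that have positive probability. They determine the edge $e=e_t$, the set $S_{t-1}$ and the kind of the step. Condition further on the states of all edges other than $e$. Two configurations remain: $\eta^0$, in which $e$ is closed, and $\eta^1$, in which it is open. At least one of them lies in $\D$. Since $\D$ is decreasing, $\eta^0\in\D$. The conditional probability that $\xi_t=1$ is therefore $p_e{\bf 1}_{\{\eta^1\in\D\}}$.

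Suppose that the step is passive. Then all edges leaving $S_{t-1}$ have been examined and are closed, and $e$ is not one of them. Since $A\subset S_{t-1}$ and $S_{t-1}\cap B=\emptyset$, we get $\eta^1\in\D$. So $q_t=p_t$, as claimed.

Suppose that the step is active. By (E1), $u_t$ is reached from $A$ in $\eta^0$, and hence $u_t\notin K(\eta^0)$. There are two cases.
\begin{itemize}
\item If $v_t\in K(\eta^0)$, then $\eta^1\notin\D$. Thus $\eta=\eta^0$, $\chi_t=1$ and $\xi_t=0$.
\item If $v_t\notin K(\eta^0)$, then neither endpoint of $e$ lies in $K(\eta^0)$. An $\eta^1$-open path to $B$ that used $e$ would end with an $\eta^0$-open path from an endpoint of $e$ to $B$, so there is no such path. Thus $K(\eta^1)=K(\eta^0)$, and in particular $\eta^1\in\D$. In this case $\chi_t=0$, and $\xi_t=1$ with conditional probability $p_e$.
\end{itemize}
In both cases $K=K(\eta^0)$, so our conditioning is finer than conditioning on $\G_{t-1}$. In both cases the conditional mean of $\xi_t$ is $p_t(1-\chi_t)$. This proves the first assertion. Taking the conditional expectation given $\F_{t-1}$ proves the second. \qed

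\subsection{Proof of Proposition \ref{prop-coupling}}
Let $\HH_t=\sigma(\xi_s,U_s\colon s\le t)$. Since the variables $U_s$ are independent of $\eta$, given $\HH_{t-1}$ the variable $\xi_t$ is Bernoulli with mean $q_t$ and is independent of $U_t$. Hence
$$
\E_\QQ[\omega(e_t)\mid\HH_{t-1}]=q_t+(1-q_t)r_t=p_t ,
$$
and $\omega$ has law $\PP$ by Lemma \ref{lem-adaptive}.

Now take an $\omega$-open path from $A$ to $B$. It starts in $S$ and, by (E1), ends outside $S$. Consider the edge that follows its last visit to $S$. By (E2), this edge is $e_t$ for an active step $t$, it satisfies $\xi_t=0$, and the path continues from $v_t$. Since $\omega(e_t)=1$, we must have $U_t\le r_t$.

All later edges of the path have both endpoints outside $S$. By (E3) they are examined at passive steps, where the sprinkling probability is zero. So they are open in $\eta$, and $v_t\in K$. Thus $\chi_t=1$ and $e_t\in\Pi$. Edge-disjoint paths contain distinct edges of $\Pi$, whence $N(\omega)\le|\Pi|$. \qed

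\section{The sprinkled cutset is small}\label{sec-size}

\subsection{Proof of Proposition \ref{prop-W}: The likelihood ratio}
Define
$$
L_t=\begin{cases}p_t/q_t&\text{if }\xi_t=1,\\ (1-p_t)/(1-q_t)&\text{if }\xi_t=0 .\end{cases}
$$
This is well defined $\QQ$-almost surely. The product of the numerators over $t=1,\dots,m$ is the $\PP$-probability of the configuration $\eta$, and the product of the denominators is its $\QQ$-probability. Therefore
\begin{equation}\label{product}
\prod_{t=1}^mL_t=\PP(\D)=\e^{-\lambda}\qquad\QQ\text{-almost surely}.
\end{equation}
Furthermore,
$$
\E_\QQ[L_t^\gamma\mid\F_{t-1}]=q_t^{1-\gamma}p_t^\gamma+(1-p_t)^\gamma(1-q_t)^{1-\gamma},
$$
and this remains valid when $q_t=0$. Apply Lemma \ref{lem-amgm} to the first term with $(x,y,\alpha)=(q_t,p_t,1-\gamma)$, and to the second with $(x,y,\alpha)=(1-p_t,1-q_t,\gamma)$. The linear terms add up to $1$, so
$$
\E_\QQ[L_t^\gamma\mid\F_{t-1}]\le1-\frac{\gamma(1-\gamma)}2(p_t-q_t)^2\Big(\frac1{p_t}+\frac1{1-q_t}\Big).
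$$
Since $p_t\ge q_t$,
$$
\frac1{p_t}+\frac1{1-q_t}=\frac{1+p_t-q_t}{p_t(1-q_t)}\ge\frac1{p_t(1-q_t)}.
$$
By \eqref{rw} and the inequality $1-z\le\e^{-z}$, we obtain
$$
\E_\QQ[L_t^\gamma\mid\F_{t-1}]\le\exp\big(-\tfrac12\gamma(1-\gamma)w_t\big).
$$
As $w_t$ is $\F_{t-1}$-measurable, the products $\prod_{s\le t}L_s^\gamma\exp(\frac12\gamma(1-\gamma)w_s)$ form a supermartingale started at $1$. Evaluating it at $t=m$ and using \eqref{product} gives
$$
\e^{-\gamma\lambda}\,\E_\QQ\exp\big(\tfrac12\gamma(1-\gamma)W\big)\le1 ,
$$
which is the first assertion. By Jensen's inequality it implies $(1-\gamma)\E_\QQ W\le2\lambda$. Letting $\gamma\downarrow0$ gives the second. \qed

\subsection{Proof of Proposition \ref{prop-Y}: Two martingales}
Since $r_t$ is $\F_{t-1}$-measurable, $\E_\QQ[r_t\chi_t]=\E_\QQ[r_ta_t]=\E_\QQ w_t$. Summing over $t$ gives $\E_\QQ Y=\E_\QQ W$.

For the exponential bound put $c_t=a_t/(1-q_t)$. This variable is $\F_{t-1}$-measurable and vanishes at passive steps. It lies in $[0,1]$, because $1-q_t=(1-p_t)+p_ta_t\ge a_t$. By \eqref{rw},
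\begin{equation}\label{cw}
r_t=c_tp_t,\qquad w_t=c_t^2\,p_t(1-q_t).
\end{equation}
Define
$$
X_t=c_t\big(\xi_t-p_t(1-\chi_t)\big),\qquad X_t'=c_t(q_t-\xi_t).
$$
By Lemma \ref{lem-step}, the $X_t$ are martingale differences for $(\G_t)$ and the $X_t'$ are martingale differences for $(\F_t)$. Both are at most $1$ in absolute value. Using $q_t\le p_t$ and \eqref{cw},
$$
\E_\QQ[X_t^2\mid\G_{t-1}]\le c_t^2p_t(1-p_t)\le w_t,\qquad
\E_\QQ[(X_t')^2\mid\F_{t-1}]=c_t^2q_t(1-q_t)\le w_t .
$$
The variable $w_t$ is measurable with respect to both $\F_{t-1}$ and $\G_{t-1}$. Put $M=\sum_tX_t$, $M'=\sum_tX_t'$ and $s=3\theta\le1$. Lemma \ref{lem-mart} gives
\begin{equation}\label{twomart}
\E_\QQ\,\e^{sM-s^2W}\le1,\qquad \E_\QQ\,\e^{sM'-s^2W}\le1 .
\end{equation}
Since $q_t=p_t(1-a_t)$, we have $X_t+X_t'=c_tp_t(\chi_t-a_t)=r_t\chi_t-w_t$. Thus $Y=M+M'+W$, and
$$
\e^{\theta Y}=\big(\e^{sM-s^2W}\big)^{1/3}\big(\e^{sM'-s^2W}\big)^{1/3}\big(\e^{(s+2s^2)W}\big)^{1/3}.
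$$
H\"older's inequality and \eqref{twomart} complete the proof, since $s+2s^2=3\theta+18\theta^2$. \qed

\section{Proofs of main theorems}\label{sec-main}

\subsection{Proof of Theorem \ref{generalthm}}
Assume first that all $p_e$ lie in $(0,1)$. By Proposition \ref{prop-coupling}, \eqref{givenEta} and Propositions \ref{prop-Y} and \ref{prop-W}, in this order,
\begin{equation}\label{meanchain}
\E N\le\E_\QQ|\Pi|=\E_\QQ Y=\E_\QQ W\le2\lambda .
\end{equation}

Next we show that
\begin{equation}\label{pgf}
\E(1+\theta)^N\le\exp\big(2\lambda\theta+82\lambda\theta^2\big)\qquad\text{for }0<\theta\le\tfrac1{30}.
\end{equation}
Put $y=3\theta+18\theta^2$, so that $y\le3.6\,\theta<\frac18$. Let $\gamma\in(0,\frac12)$ solve $\frac12\gamma(1-\gamma)=y$. Then $\gamma\le4y$, and hence
$$
\gamma=2y+\gamma^2\le6\theta+36\theta^2+16(3.6\,\theta)^2\le6\theta+246\theta^2 .
$$
The exponential bounds in the same four statements now give
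$$
\E(1+\theta)^N\le\E_\QQ\,\e^{\theta Y}\le\big(\E_\QQ\,\e^{yW}\big)^{1/3}\le\e^{\gamma\lambda/3},
$$
which proves \eqref{pgf}.

The quantities $\E N$, $\E(1+\theta)^N$ and $\e^{-\lambda}$ are polynomials in $(p_e)$. By continuity, the bound $\E N\le2\lambda$ and \eqref{pgf} hold for all $(p_e)\in[0,1]^E$ with $\lambda<\infty$. This proves (a).

For (b) we use Markov's inequality, \eqref{pgf} and $\log(1+\theta)\ge\theta-\theta^2/2$. They give
\begin{align*}
\log\PP(N\ge2\lambda+x)&\le2\lambda\theta+82\lambda\theta^2-(2\lambda+x)\big(\theta-\tfrac12\theta^2\big)\\
&\le83(\lambda+x)\theta^2-x\theta .
\end{align*}
Take $\theta=x/(170(\lambda+x))$, which is less than $\frac1{30}$. The right-hand side is then at most $-x\theta/2=-x^2/(340(\lambda+x))$. \qed

\subsection{Proof of Theorem \ref{mainthm}}\label{sec-lattice}
We first check that the limits in \eqref{nusigma} exist. Write $\lambda_{n,h}(p)=-\log\PP_p(N_{n,h}=0)$. The box with base of side $n$ contains $\lfloor n/k\rfloor^{d-1}$ disjoint boxes of the same height with base of side $k$. By independence,
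$$
\E_pN_{n,h}\ge\lfloor n/k\rfloor^{d-1}\,\E_pN_{k,h},\qquad
\lambda_{n,h}(p)\ge\lfloor n/k\rfloor^{d-1}\lambda_{k,h}(p).
$$
So each inner limit exists and equals the supremum over $n$. The $n^{d-1}$ vertical edges that touch the bottom face form a cutset, so the inner limits are at most $1$ and $-\log(1-p)$, respectively. A crossing of height $h+1$ contains a crossing of height $h$, so $N_{n,h+1}\le N_{n,h}$. Hence the outer limits exist by monotonicity.

Let $0\le p<p'\le1$. Theorem \ref{generalthm}(a) and Lemma \ref{lem-thin} give
$$
\tfrac12\,\E_pN_{n,h}\le\lambda_{n,h}(p)\le\E_{p'}N_{n,h}\cdot\log\frac{p'}{p'-p}.
$$
Dividing by $n^{d-1}$ and taking the two limits proves \eqref{sandwich}.

Since $p_c<1$, for small $\eps>0$ we may take $p=p_c+\eps$ and $p'=p_c+2\eps$. This gives
$$
\tfrac12\,\nu(p_c+\eps)\le\sigma(p_c+\eps)\le\nu(p_c+2\eps)\log(1/\eps).
$$
Take logarithms and divide by $\log\eps<0$. As $\eps\downarrow0$,
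$$
\frac{\log\nu(p_c+\eps)}{\log\eps}+o(1)\;\ge\;\frac{\log\sigma(p_c+\eps)}{\log\eps}\;\ge\;
\frac{\log(2\eps)}{\log\eps}\cdot\frac{\log\nu(p_c+2\eps)}{\log(2\eps)}-o(1).
$$
Since $\log(2\eps)/\log\eps\to1$, the two outer expressions have the same $\limsup$ and the same $\liminf$. The middle expression therefore shares them. \qed

\subsection{Proof of Corollary \ref{cor}}
(a) Put $p_e=\PP(\kappa_e>0)$ and delete the edges with $p_e=0$. Let $\kappa_e^+$ be independent variables, where $\kappa_e^+$ has the law of $\kappa_e$ conditioned to be positive. Then $\E\kappa_e^+\le\mu$. The capacities have the same law as $(\omega(e)\kappa_e^+)_{e\in E}$, where $\omega$ has law $\PP$ and is independent of $(\kappa_e^+)$. In this representation $\{\Phi=0\}=\{N=0\}$.

With the laws of the $\kappa_e^+$ fixed, both sides of the claimed inequality are continuous in $(p_e)$, so we may assume that all $p_e<1$. Construct $\omega$ and $\Pi$ as in Section \ref{sec-overview}, independently of $(\kappa_e^+)$. By Proposition \ref{prop-coupling}, every path of positive capacity from $A$ to $B$ meets $\Pi$. Hence $\Phi\le\sum_{e\in\Pi}\kappa_e^+$, and \eqref{meanchain} gives $\E\Phi\le\mu\,\E_\QQ|\Pi|\le2\mu\lambda$.

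(b) For $n\ge1$, let $B_n$ be the set of vertices at graph distance exactly $n$ from $A$. Let $N_n$ be the maximal number of edge-disjoint open paths from $A$ to $B_n$ in the finite graph induced by the vertices at distance at most $n$ from $A$. Then $N_\infty\le N_n$, so Theorem \ref{generalthm}(a) gives
$$
\PP(N_n=0)\le\exp\big(-\tfrac12\E N_\infty\big).
$$
Since the graph is locally finite, the events $\{N_n=0\}$ increase to $\{N_\infty=0\}$. Let $n\to\infty$. \qed

\section{Open problems}\label{sec-open}

\begin{enumerate}
\item Show that $\E N\le\lambda$ in every network. Our cutset takes no account of bottlenecks inside the explored cluster, and we expect that a proof of the sharp bound will have to use them.

\item Show that $\sigma(p)\le C\nu(p)$ on $\Z^d$ for $p$ near $p_c$. This needs information about the model, since on a single edge $\lambda/\E N$ is unbounded.

\item Is there an absolute constant $C$ such that $\operatorname{Var}N\le C\,\E N$ in every network? Is there an absolute $c>0$ such that $\PP(N\le c\,\E N)\le\e^{-c\,\E N}$?

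\item Theorem \ref{mainthm} identifies two exponents with each other, but it does not show that they exist. Prove their existence for $d=3$, and show that they equal twice the exponent of the correlation length.
\end{enumerate}

\end{document}
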